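\documentclass{amsart}

\title[The mean Goldbach number by real variables]{The mean number of Goldbach representations without the circle method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bhowmik and Schlage-Puchta on the mean number of Goldbach representations, with the sharper error term $\mathcal{O}(x\log^3x)$ of Languasco and Zaccagnini under the Riemann Hypothesis. Writing a triangle as an average of squares, we deduce this bound directly from the explicit formula. The $\Omega$-estimate is derived from the classical prime number theorem for progressions.
\end{abstract}

\maketitle

\section{Introduction and Results}
Let $\Lambda$ be the von Mangoldt function, and let $G(n)=\sum_{k_1+k_2=n}\Lambda(k_1)\Lambda(k_2)$ be the weighted number of Goldbach representations of $n$. Define $E(x)$ by
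\[
\sum_{n\leq x}G(n)=\frac12x^2+H(x)+E(x),\qquad
H(x)=-2\sum_\rho\frac{x^{1+\rho}}{\rho(1+\rho)},
\]
where $\rho$ runs over the non-trivial zeros of $\zeta$, counted with multiplicity. Under the Riemann Hypothesis (RH), Fujii \cite{Fu} proved $E(x)\ll(x\log x)^{4/3}$. Bhowmik and Schlage-Puchta \cite{BSP} lowered this to $x\log^5x$, and showed unconditionally that $E(x)=\Omega(x\log\log x)$. Languasco and Zaccagnini \cite{LZ} replaced the exponent $5$ by $3$, and other proofs of their bound were found by Goldston and Yang \cite{GY} and by Goldston and Suriajaya \cite{GS}.

The purpose of this note is a simpler proof of these known results.
\begin{theo}
\label{thm:main}
Under RH we have, for $x\geq2$,
\[
E(x)=\mathcal{O}(x\log^3x).
\]
Unconditionally, and even if $x$ is restricted to the integers, we have
\[
E(x)=\Omega(x\log\log x).
\]
\end{theo}

The upper bounds in \cite{BSP,GS,GY,LZ} all come from the circle method, a dyadic dissection, and a local mean square estimate for an exponential sum. In \cite{LZ} that estimate is quoted from Languasco and Perelli. The other three papers reduce it by Gallagher's lemma to the variance of primes in short intervals, for which they quote Selberg \cite{Sel} or Saffari and Vaughan \cite{SV}. The variance bound is in turn proved first for intervals of length $\lambda t$, and then transferred to intervals of fixed length $h$.

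Here a single identity takes the place of the exponential sums, Gallagher's lemma and the dissection. It expresses the triangle $u+v\leq x$ as an average of squares of side $h$, with weight $dh/h^2$. Since we then integrate over all $h$, the transfer between the two kinds of intervals is just the substitution $h=\lambda t$. What remains is a short computation with the zeros, which we give in full. No theorem on primes in short intervals is quoted.

The ingredients have precedents. Weighted Goldbach averages were treated as sums over a triangle by Br\"udern, Kaczorowski and Perelli \cite{BKP}, and as convolutions by Cantarini, Gambini and Zaccagnini \cite{CGZ}. Pairing a short interval with its mirror image is a familiar way of finding Goldbach numbers, see \cite{MV75,Pin}. Our identity is a form of Marchaud's formula \cite{Mar}, which recovers a derivative from second differences, and the resulting inequality is a version of the duality between the Sobolev spaces $H^{1/2}$ and $H^{-1/2}$. The mean square over the zeros is handled by the standard method going back to Cram\'er, compare \cite[\S13.1]{MV} and \cite{SV}.

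No new idea is claimed for the $\Omega$-estimate. Large values of the Goldbach function were found by Prachar \cite{Pra}, and by Giordano \cite{Gio} from the prime number theorem for progressions; see \cite{BH} for the history. We follow the counting argument of \cite{BSP}, but with a much smaller modulus, so that the classical theorem of Page can replace the density theorem of Gallagher used there.

A proof of RH has recently been announced (see \cite{Pin}). We make no use of it.

\section{Proofs.}
Let $x$ be large, write $\Psi(t)=\sum_{n\leq t}\Lambda(n)$, and let $\gamma$ denote the imaginary part of $\rho$. Apart from Chebyshev's estimate $\Psi(t)\ll t$, the upper bound uses only the following unconditional facts \cite[Chapters 15 and 17]{Dav}.
\begin{lemm}
\label{Lem:explicit}
For real $u$ there are $\mathcal{O}(\log(|u|+2))$ zeros with $u\leq\gamma\leq u+1$. For $t,T\geq2$,
\[
\Psi(t)=t-\sum_{|\gamma|\leq T}\frac{t^\rho}{\rho}
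+\mathcal{O}\Big(\log t+\frac tT\log^2(tT)\Big).
\]
\end{lemm}
For $t>0$ put
\[
\Delta(t)=\Psi(t)-t,\qquad Z(t)=-\sum_{|\gamma|\leq x^2}\frac{t^\rho}{\rho},
\]
and let both functions vanish for $t\leq0$. The sum of $G(n)$ over $n\leq x$ is the integral of $d\Psi(u)\,d\Psi(v)$ over the triangle $u,v>0$, $u+v\leq x$. Inserting $d\Psi(u)=du+d\Delta(u)$ gives
\begin{equation}
\label{eq:split}
\sum_{n\leq x}G(n)=\frac12x^2+2\int_0^x\Delta(t)\,dt+R,\qquad
R=\iint\limits_{u+v\leq x}d\Delta(u)\,d\Delta(v).
\end{equation}
We shall control $R$ by means of
\[
I(f)=\int_1^\infty\int_0^x|f(t)-f(t-h)|^2\,dt\,\frac{dh}{h^2}.
\]
The next lemma is the step that replaces the circle method.
\begin{lemm}
\label{Lem:squares}
Unconditionally, $R\ll I(\Delta)+x\log x$.
\end{lemm}
\begin{proof}
Put $D_h(t)=\Delta(t)-\Delta(t-h)$. Then $D_h(t)D_h(x-t)$ is the integral of $d\Delta(u)\,d\Delta(v)$ over the square $(t-h,t]\times(x-t-h,x-t]$. A point $(u,v)$ with $u,v>0$ belongs to this square exactly when
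\[
t\in[u,u+h)\cap(x-v-h,x-v].
\]
This set lies in $[0,x]$ and has length $\tau_h(x-u-v)$, where
\[
\tau_h(y)=\max\big(0,\min(y,2h-y)\big).
\]
For $y>0$ the integral
\[
\int_0^\infty\tau_h(y)\,\frac{dh}{h^2}
=\int_{y/2}^y\frac{2h-y}{h^2}\,dh+\int_y^\infty\frac{y}{h^2}\,dh=\log4
\]
does not depend on $y$. Hence $w(y)=\int_1^\infty\tau_h(y)h^{-2}\,dh$ vanishes for $y\leq0$, equals $\log4$ for $y\geq2$, and always lies between these two values. By Fubini's theorem,
\begin{equation}
\label{eq:identity}
\int_1^\infty\int_0^xD_h(t)D_h(x-t)\,dt\,\frac{dh}{h^2}
=\iint w(x-u-v)\,d\Delta(u)\,d\Delta(v).
\end{equation}
By the Cauchy--Schwarz inequality in $t$, the left side is at most $I(\Delta)$ in absolute value. The right side differs from $R\log4$ by the integral of a bounded function over the strip $x-2<u+v\leq x$. This difference is $\mathcal{O}(x\log x)$, because $\Delta$ has total variation $\Psi(x)+x\ll x$ on $[0,x]$, and total variation $\mathcal{O}(\log x)$ on each subinterval of length at most $2$.
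\end{proof}

\begin{lemm}
\label{Lem:zeros}
Under RH, $I(Z)\ll x\log^3x$.
\end{lemm}
\begin{proof}
All sums in this proof run over the zeros with $|\gamma|\leq x^2$. Extending the range of $h$ to $(0,\infty)$ and substituting $h=\lambda t$ for fixed $t$, we get
\begin{equation}
\label{eq:scale}
I(Z)\leq\int_0^\infty\int_0^x|Z(t)-Z(t-\lambda t)|^2\,\frac{dt}{t}\,\frac{d\lambda}{\lambda^2}.
\end{equation}
Fix $\lambda>0$ and let $b=\max(0,1-\lambda)$. Then
\[
Z(t)-Z(t-\lambda t)=-\sum_\rho c_\rho t^\rho,\qquad
c_\rho=\frac{1-b^\rho}{\rho}=\int_b^1u^{\rho-1}\,du.
\]
Since $\Re\rho=1/2$, the first expression for $c_\rho$ gives $|c_\rho|\leq2/|\rho|$, and the second gives $|c_\rho|\leq2(1-\sqrt b)\leq2\lambda$.

Recall that $\int_0^Xt^{s-1}\log(X/t)\,dt=X^s/s^2$ for $\Re s>0$. As $\log(ex/t)\geq1$ for $t\leq x$, the inner integral in (\ref{eq:scale}) is at most
\begin{align*}
\int_0^{ex}\Big|\sum_\rho c_\rho t^\rho\Big|^2\log\frac{ex}{t}\,\frac{dt}{t}
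&=\sum_{\rho,\rho'}c_\rho\overline{c_{\rho'}}\,
\frac{(ex)^{1+i(\gamma-\gamma')}}{(1+i(\gamma-\gamma'))^2}\\
&\leq ex\sum_\rho|c_\rho|^2\sum_{\rho'}\frac1{1+(\gamma-\gamma')^2}\\
&\ll x\log x\sum_\rho\min\big(\lambda^2,|\rho|^{-2}\big).
\end{align*}
Here we used $2|c_\rho c_{\rho'}|\leq|c_\rho|^2+|c_{\rho'}|^2$, and then the count of zeros in Lemma~\ref{Lem:explicit}. Now $\int_0^\infty\min(\lambda^2,|\rho|^{-2})\lambda^{-2}\,d\lambda=2/|\rho|$, so the same count yields
\[
I(Z)\ll x\log x\sum_\rho\frac1{|\rho|}\ll x\log^3x.\qedhere
\]
\end{proof}

To deduce the upper bound, assume RH and put $r=\Delta-Z$. Lemma~\ref{Lem:explicit} with $T=x^2$ gives $r(t)\ll\log x$ for $2\leq t\leq x$, while for $t<2$ we have trivially $r(t)\ll1+\sum_{|\gamma|\leq x^2}|\rho|^{-1}\ll\log^2x$. Therefore
\[
\int_0^x|r(t)|\,dt\ll x\log x,\qquad
I(r)\leq4\int_0^x|r(t)|^2\,dt\ll x\log^2x.
\]
Since $I(\Delta)\leq2I(Z)+2I(r)$, Lemmas~\ref{Lem:squares} and \ref{Lem:zeros} show that $R\ll x\log^3x$. Integrating $Z$ term by term, we also find
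\[
2\int_0^x\Delta(t)\,dt
=H(x)+\mathcal{O}\Big(x^{3/2}\sum_{|\gamma|>x^2}\frac1{\gamma^2}+x\log x\Big)
=H(x)+\mathcal{O}(x\log x).
\]
In view of (\ref{eq:split}), this proves the first assertion of Theorem~\ref{thm:main}.

For the second assertion we drop RH, and look for large values of $G$ among the multiples of a product of small primes. Let $\Psi(x;q,a)$ be the sum of $\Lambda(n)$ over $n\leq x$ with $n\equiv a\pmod q$. We need the prime number theorem for progressions in the form given by Page, see \cite[Corollary 11.17]{MV} or \cite[Chapter 20]{Dav}.
\begin{lemm}
\label{Lem:Page}
There is an absolute constant $c>0$ such that, uniformly for $Q\leq\exp(c\sqrt{\log x})$ and $(b,Q)=1$,
\[
\Psi(x;Q,b)=\frac{x}{\varphi(Q)}-\frac{\chi(b)x^\beta}{\beta\varphi(Q)}
+\mathcal{O}\big(xe^{-c\sqrt{\log x}}\big).
\]
Here $\chi$ is the exceptional character modulo $Q$, which is real and non-principal, and $\beta$ is the exceptional zero of $L(s,\chi)$. There is at most one such character, and if there is none the term is omitted.
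\end{lemm}

Take $z=(\log x)^{1/3}$ and $Q=\prod_{p\leq z}p=e^{\mathcal{O}(z)}$. If $\chi$ exists, it is a product of characters modulo the primes $p\leq z$, and we choose a prime $p_1$ whose factor is non-principal. Otherwise let $p_1=2$. Put $q=Q/p_1$. Each reduced class $a$ modulo $q$ contains $p_1-1$ reduced classes $b$ modulo $Q$, and by the Chinese remainder theorem the values $\chi(b)$ on these classes add up to zero. Summing Lemma~\ref{Lem:Page} over them, we obtain for large $x$
\[
\Psi(x;q,a)\geq\frac{x}{\varphi(q)}-\mathcal{O}\big(zxe^{-c\sqrt{\log x}}\big)
\geq\frac{x}{2\varphi(q)}.
\]
Consequently
\[
\sum_{\substack{n\leq2x\\ q\mid n}}G(n)
\geq\sum_{\substack{a\bmod q\\ (a,q)=1}}\Psi(x;q,a)\Psi(x;q,-a)
\geq\frac{x^2}{4\varphi(q)}.
\]
The first sum has at most $2x/q$ terms, so some $n\leq2x$ satisfies
\[
G(n)\geq\frac{xq}{8\varphi(q)}
\geq\frac{x}{16}\prod_{p\leq z}\Big(1-\frac1p\Big)^{-1}
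\geq\frac{x}{16}\sum_{m\leq z}\frac1m
\geq\frac{x\log\log x}{48}.
\]
This forces $n\to\infty$ as $x\to\infty$, and so $G(n)\gg n\log\log n$ for infinitely many $n$.

Finally, for $n\geq3$, integrate the formula of Lemma~\ref{Lem:explicit} over $[n-1,n]$ and let $T\to\infty$. The series for $H$ converges absolutely, and we get
\[
H(n)-H(n-1)=2\int_{n-1}^n\Delta(t)\,dt+\mathcal{O}(\log n)\ll n.
\]
Thus $E(n)-E(n-1)=G(n)+\mathcal{O}(n)$. For infinitely many integers $n$, one of $|E(n)|$ and $|E(n-1)|$ is therefore $\gg n\log\log n$, which completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{BH} G. Bhowmik and K. Halupczok, Asymptotics of Goldbach representations, arXiv:1809.06920.
\bibitem{BSP} G. Bhowmik and J.-C. Schlage-Puchta, Mean representation number of integers as the sum of primes, \emph{Nagoya Math. J.} \textbf{200} (2010), 27--33.
\bibitem{BKP} J. Br\"udern, J. Kaczorowski and A. Perelli, Explicit formulae for averages of Goldbach representations, arXiv:1712.00737.
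\bibitem{CGZ} M. Cantarini, A. Gambini and A. Zaccagnini, Laplace convolutions of weighted averages of arithmetical functions, arXiv:2401.07531.
\bibitem{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.
\bibitem{Fu} A. Fujii, An additive problem of prime numbers II, \emph{Proc. Japan Acad. Ser. A} \textbf{67} (1991), 248--252.
\bibitem{Gio} G. Giordano, On the irregularity of the distribution of the sums of pairs of odd primes, \emph{Int. J. Math. Math. Sci.} \textbf{30} (2002), 377--381.
\bibitem{GS} D. A. Goldston and A. I. Suriajaya, On an average Goldbach representation formula of Fujii, arXiv:2110.14250.
\bibitem{GY} D. A. Goldston and L. Yang, The average number of Goldbach representations, arXiv:1601.06902.
\bibitem{LZ} A. Languasco and A. Zaccagnini, The number of Goldbach representations of an integer, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 795--804.
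\bibitem{Mar} A. Marchaud, Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles, \emph{J. Math. Pures Appl.} (9) \textbf{6} (1927), 337--425.
\bibitem{MV75} H. L. Montgomery and R. C. Vaughan, The exceptional set in Goldbach's problem, \emph{Acta Arith.} \textbf{27} (1975), 353--370.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.
\bibitem{Pin} J. Pintz, On Goldbach numbers in short intervals, arXiv:2612.46954.
\bibitem{Pra} K. Prachar, On integers $n$ having many representations as a sum of two primes, \emph{J. London Math. Soc.} \textbf{29} (1954), 347--350.
\bibitem{SV} B. Saffari and R. C. Vaughan, On the fractional parts of $x/n$ and related sequences II, \emph{Ann. Inst. Fourier} \textbf{27} (1977), no.~2, 1--30.
\bibitem{Sel} A. Selberg, On the normal density of primes in small intervals, and the difference between consecutive primes, \emph{Arch. Math. Naturvid.} \textbf{47} (1943), no.~6, 87--105.
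\end{thebibliography}

\end{document}
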